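# Polynomial-Time Capacity of Quantized Precoding in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** With low-resolution digital-to-analog converters (DACs), nonlinear precoders outperform linear-quantized ones, but the best of them require an exponential search. This paper asks whether a better algorithm, or coding over many channel uses, can remove that cost. We show that neither can, provided that the learning with errors (LWE) problem is hard. Consider $N$ antennas, $K$ users, $\gamma=N/K$, an $L$-point uniform quantizer, and noise power $\sigma^2$. Up to $O(\log\log N)$ bits, the largest rate per user attainable in polynomial time lies between $\log\min\{\gamma/\sigma^2,L\gamma^2\}$ and $\log\min\{\gamma/\sigma^2,LK\gamma^2\}$. An uncoded precoder attains the lower bound. The upper bound holds for every polynomial-time code, even with feedback, over independent and correlated Rayleigh fading. The bounds agree to first order when $K=N^{o(1)}$, and to within $O(\log\log N)$ bits when $K$ is polylogarithmic in $N$. Without the complexity constraint, the rate $\log(\gamma/\sigma^2)$ is attainable at every polynomial signal-to-noise ratio (SNR) once $\gamma\gg\log N$. The Shannon capacity can therefore exceed the polynomial-time capacity by an arbitrarily large factor.

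**Index Terms.** Massive MIMO, quantized precoding, nonlinear precoding, channel capacity, computational complexity, learning with errors.

## I. Introduction

Low-resolution DACs reduce the cost and power consumption of a massive MIMO base station (BS). In exchange, each antenna can emit only a few values, and the precoder must shape the received signals with a discrete vector.

Two kinds of precoders are in use. A *linear-quantized* precoder rounds the output of a linear map. Wu, Ma, Liu, and Swindlehurst [1] analyzed a broad class of these schemes exactly. Their formulas show a distortion floor: even without thermal noise, the signal-to-interference-plus-noise ratio grows only linearly with the antenna-user ratio $\gamma$. A *nonlinear* precoder searches for a good discrete vector directly. It performs better and costs much more, and [1] left its analysis open.

For system design, the relevant limit is the best performance available at a feasible cost. Shannon theory does not supply it. General-purpose capacity-achieving codes [2] are efficient for a fixed channel, but here the input alphabet has $L^N$ points. The hardness of a particular precoding problem does not supply it either. A code need not aim at prescribed received points. It can spread information over time and shift work to the receivers. In this paper we prove a converse that applies to all such schemes, and we compare it with an explicit precoder.

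### A. Related Work

*1) Performance of nonlinear precoding:* Many practical precoders solve a convex relaxation and then round its solution [3], [4]. A large-system analysis of one such family is given in [5]. In a real-valued model, optimal one-bit precoding is an Ising perceptron problem, whose limiting free energy has recently been determined [6], [7]. The very small errors reachable by exhaustive search when $K\ll N$ are known from vector balancing [8]. These results on the optimum place no limit on computation.

*2) Complexity:* One-bit precoding under the constructive interference criterion is NP-hard in the worst case [9]. For random matrices, barriers are known for stable algorithms [10], and exact thresholds are known for Lipschitz algorithms [11].

Closest to our work, Vafa and Vaikuntanathan [12] and Bogdanov, Rosen, Vafa, and Vaikuntanathan [13] proved, under lattice assumptions, that it is hard to find a discrete vector whose image under a Gaussian matrix is very small. Dean and Goldsmith [14] related MIMO detection to lattice problems for the purpose of secrecy. Each of these works concerns one search problem for one channel use, and none bounds the rate of a general code. On the positive side, message passing with matched codes attains the constrained capacity of some large MIMO systems [15].

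### B. Our Contributions

1. *A converse for all efficient codes:* Under LWE [16], no polynomial-time scheme with uniform DACs delivers more than $\log(LN^2/K)+O(\log\log N)$ bits per user, at any polynomial SNR. This is a strong converse. It allows feedback, user cooperation, and any channel with a diffuse Rayleigh component. For symbol-level schemes, only the precoder needs to be efficient.
2. *Polynomial-time capacity:* An uncoded precoder based on linear programming comes within $\log K+O(\log\log N)$ bits of the best efficient code. This determines the polynomial-time capacity to first order when $K=N^{o(1)}$.
3. *Separation from the Shannon capacity:* We exhibit systems in which the optimal nonlinear precoder has symbol error probability (SEP) tending to zero, while every polynomial-time precoder has SEP tending to one.

The converse uses two known cryptographic tools: lossy matrices [17], [18], and Gaussian sampling with a prescribed residue [19]–[21]. To our knowledge, their use as a channel coding converse is new. The achievability proofs use standard methods and are included for comparison with the converse.

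### C. Organization and Notations

Section II gives the model and Section III gives three preliminary lemmas. Section IV states the main results. Section V compares them with the Shannon capacity, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* We write $\log$ and $\ln$ for logarithms to the bases $2$ and $e$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The $i$-th column of $\mathbf H$ is $\mathbf h_i$, and $\mathbf u_{\mathcal S}$ is the subvector of $\mathbf u$ indexed by $\mathcal S$. The Gaussian integers are $\mathbb Z[j]$, where $j^2=-1$. All limits are taken as $N\to\infty$, and "polynomial" means at most $N^{O(1)}$.

## II. System Model and Problem Formulation

### A. Quantized Precoding

A BS with $N$ antennas serves $K$ single-antenna users over $T$ channel uses:
$$\mathbf y_t=\mathbf H\mathbf x_t+\mathbf w_t,\qquad \mathbf x_t\in\mathcal X^N,\qquad t=1,\dots,T. \tag{1}$$
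The noise vectors $\mathbf w_t\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_K)$ are independent. The channel $\mathbf H\in\mathbb C^{K\times N}$ is constant over the block and known to all terminals. The alphabet $\mathcal X$ is a finite subset of the unit disc. We put $\gamma=N/K$.

A pair of $b$-bit uniform DACs produces $L=4^b$ points:
$$\mathcal X_L=\{\Delta(u+jv): u,v\text{ odd},\ |u|,|v|<\sqrt L\},\qquad \Delta=\frac1{\sqrt2(\sqrt L-1)}. \tag{2}$$
Note that $1/2\le L\Delta^2\le2$. One-bit precoding is the case $L=4$.

**Definition 1.** An alphabet has *type* $(\rho,Q)$, with $Q\ge1$, if there are $\omega_1,\dots,\omega_\rho\in\mathbb C$ such that each of its points equals $\sum_r\omega_ra_r$ for some $a_r\in\mathbb Z[j]$ with $|a_r|\le Q$.

The alphabet (2) has type $(1,1/\Delta)$. The constant envelope alphabet with $L$ phases, where $4$ divides $L$, has type $(L/4,1)$. Every $L$-point alphabet has type $(L,1)$.

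**Definition 2.** In a *scheme of rate $R$*, the users have independent uniform messages $m_k\in\{0,1\}^{TR}$. The BS forms its inputs from the messages and $\mathbf H$. User $k$ forms an estimate $\hat m_k$ from $\mathbf H$ and its own outputs. The terminals may share randomness, and the users may send noiseless feedback to the BS between channel uses. The error probability is
$$P_e=\frac1K\sum_{k=1}^K\mathbb P(\hat m_k\ne m_k),$$
where the probability includes the randomness of $\mathbf H$. The scheme is *polynomial-time* if $T$ and the total size of the circuits that implement it are polynomial. It is *symbol-level* if $T=1$, in which case $P_e$ is the SEP.

The circuits may be designed at any cost from the law of $\mathbf H$, so trained neural networks of polynomial size are included. They read real inputs to polynomially many binary digits. Each sampling step in our proofs can be performed with enough further digits to change all probabilities by at most $2^{-N}$, and we suppress this error.

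### B. Assumptions

**Assumption 1.** There are constants $\varepsilon\in(0,1]$ and $\Gamma\ge1$ such that:

(i) $\mathbf H=\mathbf H_0+\varepsilon\mathbf G/\sqrt N$, where $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of $\mathbf H_0$, and $\mathbb P(\|\mathbf H\|\le\Gamma)\to1$;

(ii) with probability tending to one, $\lambda_{\min}(\mathbf H\mathbf H^{\mathsf H})\ge\Gamma^{-2}$ and $\max_i\|\mathbf h_i\|^2\le\Gamma^2/\gamma$.

**Assumption 2.** We have $\ln N\le K\le N/2$ and $0<\sigma\le1$. The quantities $1/\sigma$, $L$, and $Q$ are polynomial.

Under Assumption 2, the i.i.d. Rayleigh channel ($\mathbf H_0=\mathbf 0$, $\varepsilon=1$) satisfies Assumption 1. So does the correlated channel $\mathbf R_r^{1/2}\mathbf G\mathbf R_t^{1/2}/\sqrt N$ when the eigenvalues of $\mathbf R_r$ and $\mathbf R_t$ stay in a compact subset of $(0,\infty)$. The converse uses only part (i), which also covers Rician channels whose line-of-sight part has bounded norm.

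We next recall the LWE problem. Let $\mathbf C\in\mathbb Z_q^{n\times2N}$ and $\mathbf b\in\mathbb Z_q^n$ be uniform. Let $\mathbf e$ have i.i.d. $\mathcal N(0,n)$ entries rounded to the nearest integer. Given $\mathbf C$, the task is to distinguish $\mathbf b^{\mathsf T}\mathbf C+\mathbf e^{\mathsf T}\bmod q$ from a uniform vector.

**Assumption 3.** There is a dimension $n=n(N)$, with $\ln^2N\le n\le K/\ln^3N$, such that the following holds for every fixed integer $c\ge1$. If $q$ is the smallest prime above $N^c$, then no polynomial-size circuit family solves LWE with inverse-polynomial advantage for infinitely many $N$.

If $K\ge N^\delta$ for some $\delta>0$, take $n=\lfloor\sqrt K\rfloor$. Assumption 3 is then the standard LWE assumption with polynomial modulus. By Regev's theorem [16], an attack on it gives a quantum algorithm that approximates worst-case shortest vector problems within polynomial factors. For smaller $K\ge\ln^6N$, take $n=\lfloor\ln^3N\rfloor$. This is the commonly used subexponential form of the assumption.

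### C. A Heuristic Picture

The following is motivation only. A convex relaxation fixes all but about $K$ antennas. Rounding those antennas leaves an error of power about $1/(L\gamma)$ at each user, against a signal power of order $\gamma$. This suggests the rate $\log(L\gamma^2)$. However, the $L^N$ possible inputs are numerous enough to support up to $\gamma\log L$ bits per user.

Using them requires the fine digits of $\mathbf H$. We will replace those digits by structured ones, so that the possible outputs collapse onto a few translates of a lattice. No efficient scheme can notice the replacement, and so no efficient scheme can exceed the capacity of the modified channel.

## III. Preliminaries

Let $\phi$ be the density of $\mathcal N(0,\ln N)$. For $r\in[0,1)$, let $\mathcal D_r$ be the law on $r+\mathbb Z$ with weights proportional to $\phi$. It can be sampled efficiently.

**Lemma 1** (cf. [19]). *If $r$ is uniform on $[0,1)$ and $g\sim\mathcal D_r$, then the law of $g$ is within $2N^{-19}$ of $\mathcal N(0,\ln N)$ in total variation.*

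*Proof.* The same procedure gives exactly $\mathcal N(0,\ln N)$ if $r$ has density $\psi(r)=\sum_{z\in\mathbb Z}\phi(r+z)$. By Poisson summation,
$$\psi(r)=1+2\sum_{k\ge1}N^{-2\pi^2k^2}\cos(2\pi kr).$$
The distance is thus at most $\frac12\sup|\psi-1|\le2N^{-19}$. ∎

**Lemma 2** (cf. [18]). *Let $\mathbf B\in\mathbb Z_q^{K\times n}$ and $\mathbf C\in\mathbb Z_q^{n\times2N}$ be uniform, and let $\mathbf E$ have i.i.d. rounded $\mathcal N(0,n)$ entries. Under Assumption 3, every polynomial-size circuit family has advantage $o(1)$ in distinguishing $\mathbf{BC}+\mathbf E\bmod q$ from a uniform matrix.*

*Proof.* Replace the rows by uniform rows one at a time. Distinguishing two consecutive hybrids is an LWE problem, because the other rows can be generated from $\mathbf C$. An advantage $\eta$ therefore gives an LWE advantage $\eta/K$. ∎

**Lemma 3.** *A ball of radius $r$ in $\mathbb C^\ell$ contains at most $(\pi e)^\ell(r/\sqrt\ell+1)^{2\ell}$ points of any translate of $\mathbb Z[j]^\ell$.*

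*Proof.* The unit cubes centered at these points are disjoint and lie in a ball of radius $r+\sqrt\ell$. Its volume is $\pi^\ell(r+\sqrt\ell)^{2\ell}/\ell!$, and $\ell!\ge(\ell/e)^\ell$. ∎

## IV. Polynomial-Time Capacity

### A. Main Result

**Theorem 1** (Polynomial-Time Capacity). *Let the alphabet be (2), and let Assumptions 1 and 2 hold.*

*(i) There is a polynomial-time symbol-level scheme with $P_e\to0$ and*
$$R\ge\log\min\Big\{\frac\gamma{\sigma^2},\,L\gamma^2\Big\}-2\log\ln N-2. \tag{3}$$

*(ii) If Assumption 3 also holds, then $P_e\to1$ for every polynomial-time scheme with*
$$R\ge\log\min\Big\{\frac\gamma{\sigma^2},\,LK\gamma^2\Big\}+4\log\ln N+1. \tag{4}$$

*Proof.* See Appendix C. ∎

**Remark 1** (Tightness). The right-hand sides of (3) and (4) differ by at most $\log K+O(\log\log N)$. For $K=N^{o(1)}$, the polynomial-time capacity per user is therefore
$$\log\min\{N/\sigma^2,\ LN^2\}+o(\log N).$$
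For polylogarithmic $K$, the error term is $O(\log\log N)$. Once the SNR $1/\sigma^2$ passes $LN$, further transmit power is essentially useless to an efficient system. For general $K$, this saturation occurs between $L\gamma$ and $LN$, up to polylogarithmic factors.

Theorem 1 follows from the two results below and a classical converse for the Gaussian channel.

### B. Converse

**Theorem 2** (Computational Converse). *Let the alphabet have type $(\rho,Q)$, and let Assumptions 1(i), 2, and 3 hold. Define*
$$R^*=\rho\log\frac{Q^2N^2\ln^4N}{K}. \tag{5}$$

*(i) Every polynomial-time scheme with $R\ge R^*$ has $P_e\to1$.*

*(ii) Suppose that the users decode jointly, and that their messages contain at least $KTR^*$ bits in total, divided in any way. For every polynomial-time scheme, the probability that all messages are decoded correctly tends to zero.*

*(iii) If $T=1$ and $\rho$ is fixed, then (i) holds even when the decoders are computationally unbounded.*

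*Proof.* See Appendix A. ∎

**Remark 2** (Scope). The proof is a reduction that runs the scheme once, with a modulus that does not depend on $T$. A scheme violating (i) or (ii) is thus an attack on LWE of about the same cost. Part (ii) concerns a point-to-point MIMO channel, so it also limits an uplink with $N$ users sending from $\mathcal X$ to $K$ receive antennas. Imperfect channel knowledge is covered whenever the estimation process can be simulated efficiently from $\mathbf H$.

### C. An Efficient Precoder

Fix $\mathbf H$ and numbers $0<\lambda\le\lambda_{\min}(\mathbf H\mathbf H^{\mathsf H})$ and $\xi\ge\max_i\|\mathbf h_i\|$. For $M$ a power of $4$, set
$$P=\frac{\lambda^2}{4\xi^2\ln N},\qquad d=\sqrt{\frac P{2M}}. \tag{6}$$
The symbols $s_k$ are uniform on the centered square $M$-QAM constellation with minimum distance $2d$. The precoder has three steps.

1. Compute $\mathbf z=\mathbf H^{\mathsf H}(\mathbf H\mathbf H^{\mathsf H})^{-1}\mathbf s$. If one of its $2N$ real coordinates exceeds $1/\sqrt2$ in magnitude, declare failure and send any vector.
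2. Enclose each real coordinate of $\mathbf z$ in an interval between adjacent DAC levels. Find a vertex $\mathbf z'$ of the polytope of vectors that lie in these intervals and satisfy $\mathbf H\mathbf z'=\mathbf s$.
3. Round each real coordinate of $\mathbf z'$ independently to an endpoint of its interval, preserving its mean.

Each user applies nearest-neighbor detection. All steps take polynomial time. The use of a vertex goes back to vector balancing [22] and appears in one-bit precoding in [4].

**Theorem 3.** *For every $\mathbf H$ of full row rank, this scheme satisfies*
$$\mathrm{SEP}\le\frac4N+\frac{8M\xi^2\ln N}{\lambda^2}\big(\sigma^2+2\Delta^2\xi^2\big). \tag{7}$$

*Proof.* See Appendix B. ∎

## V. Separation from the Shannon Capacity

We now remove the complexity constraint.

**Theorem 4.** *Let $\mathbf H$ be i.i.d. Rayleigh, let the alphabet be (2), and let Assumption 2 hold.*

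*(i) If $\gamma/\ln N\to\infty$, there is a symbol-level scheme with nearest-neighbor detection, $P_e\to0$, and*
$$R\ge\log(\gamma/\sigma^2)-2\log\ln N-2.$$

*(ii) If $\gamma$ is fixed, then with probability tending to one the Shannon sum capacity of (1), divided by $K$, is*
$$\min\{\gamma\log L,\ \log(1/\sigma^2)\}+O(1).$$

*Proof.* See Appendix D. ∎

Combining Theorem 4(i) with Theorem 2(iii) gives the following dichotomy.

**Corollary 1** (One-Bit Precoding). *Let $\mathbf H$ be i.i.d. Rayleigh, and let $L=4$, $K=\lfloor N^\kappa\rfloor$, and $\sigma^2=N^{-\nu}$, with $0<\kappa<1<\nu$. Use QAM of order $M=N^{\mu+o(1)}$, where*
$$2-\kappa<\mu<1-\kappa+\nu.$$
*With a suitable scaling of the constellation, the optimal nonlinear precoder has $\mathrm{SEP}\to0$. Under the standard LWE assumption, every polynomial-time precoder has $\mathrm{SEP}\to1$, whatever scaling and receivers are used.*

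In this setting the unrestricted rate is $(1-\kappa+\nu+o(1))\log N$. Efficient codes are limited to $(2-\kappa+o(1))\log N$. The ratio is unbounded as $\nu$ grows.

**Remark 3** (Fixed antenna-user ratio). Let $\gamma$ be fixed as in [1], and let $L=N^{\beta+o(1)}$ and $\sigma^2=L^{-\gamma}$. By Theorem 4(ii), the capacity per user is $(\gamma\beta+o(1))\log N$. By Theorems 1 and 2, the polynomial-time rate lies between $(\beta-o(1))\log N$ and $(\beta+1+o(1))\log N$. For large $\beta$, surplus antennas multiply the Shannon capacity by $\gamma$, but they add almost nothing to the efficient rate.

**Remark 4** (A hardness assumption is needed). The precoder of Theorem 4(i) can be computed by solving an NP optimization problem. It would run in polynomial time if $\mathrm P=\mathrm{NP}$. An unconditional proof of Theorem 1(ii) would therefore prove $\mathrm P\ne\mathrm{NP}$.

## VI. Conclusion

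Under LWE, the quantized massive MIMO downlink has a distortion floor that is computational in origin. Exhaustive search passes below this floor, but no polynomial-time code does. When $K=N^{o(1)}$, linear programming and rounding are first-order optimal among all efficient schemes.

Three questions remain open. First, our bounds differ by $\log K$ bits, and the barriers for stable algorithms [10] suggest that the lower one is correct. Closing this gap is necessary to cover fixed $\gamma$ together with fixed $L$, where our converse is weaker than the trivial bound $\gamma\log L$. Second, for constant envelope alphabets the converse carries a factor $L/4$, which we do not expect to be tight. Third, our model does not allow unlimited precomputation for each channel realization.

## Appendix A: Proof of Theorem 2

Choose the constant $c$ in Assumption 3 so that $q\ge N^3/\sigma$.

For part (i), put $\ell=\lceil K/\ln N\rceil$, and let $\mathcal E$ be the event that at least $\ell$ users decode correctly. Since $1-P_e\le\ell/K+\mathbb P(\mathcal E)$, it suffices to show that $\mathbb P(\mathcal E)\to0$. For part (ii), put $\ell=K$, and let $\mathcal E$ be the event that all messages are decoded correctly. In both cases $\ell\to\infty$.

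Suppose instead that $\mathbb P(\mathcal E,\ \|\mathbf H\|\le\Gamma)\ge\eta>0$ for infinitely many $N$. By averaging, this remains true for some fixed value of $\mathbf H_0$. Such a value has bounded norm, and we build it into the circuit below.

### A. The Distinguisher

Let $\alpha=\sqrt{2N\ln N}/\varepsilon$, and let $\mathbf F=\alpha[\operatorname{Re}\mathbf H_0,\operatorname{Im}\mathbf H_0]\in\mathbb R^{K\times2N}$. On input $\mathbf A\in\mathbb Z_q^{K\times2N}$, proceed as follows.

1. Draw $\mathbf U$ with i.i.d. entries uniform on $[0,1)$. Put $r_{ki}=(A_{ki}+U_{ki})/q-F_{ki}\bmod1$, and draw $g_{ki}\sim\mathcal D_{r_{ki}}$ independently.
2. Define $\mathbf H$ by $\alpha[\operatorname{Re}\mathbf H,\operatorname{Im}\mathbf H]=\mathbf F+(g_{ki})$.
3. Approximate $\|\mathbf H\|$. Reject if it exceeds $2\Gamma$, and continue if it is at most $\Gamma$. Either action is allowed in between.
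4. Draw messages and noise, run the whole scheme over (1), and accept if $\mathcal E$ occurs.

This circuit has polynomial size. By construction,
$$\alpha[\operatorname{Re}\mathbf H,\operatorname{Im}\mathbf H]\equiv(\mathbf A+\mathbf U)/q\pmod 1. \tag{8}$$

If $\mathbf A$ is uniform, the $r_{ki}$ are i.i.d. uniform. The real and imaginary parts of the entries of $\alpha\varepsilon\mathbf G/\sqrt N$ are $\mathcal N(0,\ln N)$. Lemma 1 therefore shows that $\mathbf H$ is within $4KN^{-18}$ in total variation of its true law given $\mathbf H_0$. The circuit accepts with probability at least $\eta-o(1)$.

We now show that it accepts $\mathbf A=\mathbf{BC}+\mathbf E\bmod q$ with probability $o(1)$. This contradicts Lemma 2 and proves (i) and (ii).

### B. A Nearby Channel with Few Outputs

Since $n\ge\ln^2N$, all entries of $\mathbf E$ have magnitude at most $n$, except with probability at most $4KNe^{-n/4}=o(1)$. Fix $\mathbf B,\mathbf C,\mathbf E,\mathbf U,\mathbf H$ such that this bound holds and Step 3 is passed.

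Lift $\mathbf B$ and $\mathbf C$ to integer matrices. For a real matrix with $2N$ columns, let the subscript $c$ denote the complex matrix whose real and imaginary parts are its two halves. By (8), there is $\mathbf Z\in\mathbb Z[j]^{K\times N}$ such that
$$\alpha\mathbf H=\mathbf Z+\frac{\mathbf{BC}_c}q+\frac{\mathbf E_c+\mathbf U_c}q.$$
Define $\mathbf H'=\alpha^{-1}(\mathbf Z+\mathbf{BC}_c/q)$. Since $\alpha\ge1$,
$$\|\mathbf H-\mathbf H'\|\le\frac{\sqrt{2KN}\,(n+1)}q\le\frac\sigma{\sqrt N},\qquad\|\mathbf H'\|\le3\Gamma. \tag{9}$$

Let $\mathbf a\in\mathbb Z[j]^N$ have entries of magnitude at most $Q$. Then
$$\alpha\mathbf H'\mathbf a\in\mathbb Z[j]^K+\mathbf B\mathbf v/q,\qquad\mathbf v=\mathbf C_c\mathbf a\bmod q.$$
The vector $\mathbf v$ takes at most $q^{2n}$ values, and $\|\alpha\mathbf H'\mathbf a\|\le3\alpha\Gamma Q\sqrt N$.

Fix a set $\mathcal S$ of $\ell$ users. By Lemma 3, the number of possible values of $(\mathbf H'\mathbf a)_{\mathcal S}$ is at most
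$$q^{2n}(\pi e)^\ell\big(3\alpha\Gamma Q\sqrt{N/\ell}+1\big)^{2\ell}\le q^{2n}\Big(\frac{C_0Q^2N^2\ln N}\ell\Big)^\ell,$$
where $C_0=300\Gamma^2/\varepsilon^2$. We have $\ell\ge K/\ln N\ge n\ln^2N$ and $\ln q=O(\ln N)$, so $q^{2n/\ell}\le2$ for large $N$.

Every $\mathbf x\in\mathcal X^N$ is a combination $\sum_{r=1}^\rho\omega_r\mathbf a_r$ of such vectors. Hence $(\mathbf H'\mathbf x)_{\mathcal S}$ takes at most $V$ values, where
$$V=\Big(\frac{2C_0Q^2N^2\ln^2N}K\Big)^{\rho\ell}\le2^{\ell R^*}\Big(\frac{2C_0}{\ln^2N}\Big)^\ell \tag{10}$$
for large $N$.

### C. No Code Works on the Nearby Channel

Let $\mathbb P$ denote the law of Step 4 with the matrices fixed above. Let $\mathbb P'$ denote its law when the signals propagate through $\mathbf H'$, while the terminals are still given $\mathbf H$.

Under $\mathbb P'$, condition on the noise, the randomness of the scheme, and the messages outside $\mathcal S$. The estimates $\hat m_{\mathcal S}$ are then a function of the sequence $((\mathbf H'\mathbf x_t)_{\mathcal S})_{t\le T}$. This sequence takes at most $V^T$ values, however the inputs were chosen, and in particular when they depend on feedback. At most $V^T$ values of $m_{\mathcal S}$ can therefore be decoded correctly.

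In both (i) and (ii), $m_{\mathcal S}$ is uniform on at least $2^{\ell TR^*}$ values. There are at most $(eK/\ell)^\ell\le(e\ln N)^\ell$ choices of $\mathcal S$. By (10), for large $N$,
$$\mathbb P'(\mathcal E)\le(e\ln N)^\ell\Big(\frac{2C_0}{\ln^2N}\Big)^{\ell T}\le e^{-\ell T}. \tag{11}$$

It remains to return to $\mathbb P$. The two experiments differ only in the means of their Gaussian outputs. The chain rule for relative entropy, in nats, and (9) give
$$D(\mathbb P\|\mathbb P')=\sum_{t=1}^T\frac{\mathbb E\|(\mathbf H-\mathbf H')\mathbf x_t\|^2}{\sigma^2}\le T.$$
Data processing applied to the indicator of $\mathcal E$ gives
$$\mathbb P(\mathcal E)\ln\frac1{\mathbb P'(\mathcal E)}\le T+\ln2.$$
Together with (11), this yields $\mathbb P(\mathcal E)\le2/\ell\to0$, as required.

### D. Unbounded Symbol-Level Receivers

For part (iii), we replace the decoders by polynomial-size ones at a loss of $o(1)$ in success probability, and then apply (i). A message can be padded with private random bits, so we may assume $R=\lceil R^*\rceil$. Then $M=2^R$ is polynomial.

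Condition on $\mathbf H$ with $\|\mathbf H\|\le\Gamma$, and on the shared randomness read by the precoder. With probability $1-o(1)$, we have $|y_k|\le\Gamma\sqrt N+N$. Cover this disc by $J$ square cells of side $\sigma/N$, where $J$ is polynomial.

The gradient of the noise density has $L^1$ norm $O(1/\sigma)$. Replacing $y_k$ by a uniform point in its cell therefore changes its law, given $\mathbf x$, by $O(1/N)$ in total variation. Consequently, some table mapping cells to messages performs within $o(1)$ of the original decoder.

User $k$ knows $\mathbf H$ and can run the precoder. It simulates $NJR$ independent transmissions and assigns to each cell its most frequent message. This table maximizes the empirical success rate among all $M^J$ tables. By Hoeffding's inequality and a union bound, its expected true success rate is within $O(N^{-1/2})$ of the best table. The resulting decoder has polynomial size. ∎

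## Appendix B: Proof of Theorem 3

Use the real $2K\times2N$ representation of $\mathbf H$. Its columns have norm at most $\xi$, and its smallest squared singular value is at least $\lambda$.

Each real coordinate of $\mathbf z$ is the inner product of the real symbol vector with a vector of norm at most $\xi/\lambda$. The real symbols are independent, centered, and bounded by $\sqrt{P/2}$. By Hoeffding's inequality, a given coordinate exceeds $1/\sqrt2$ in magnitude with probability at most
$$2\exp\Big(-\frac{\lambda^2}{2P\xi^2}\Big)=\frac2{N^2}.$$
Step 1 thus fails with probability at most $4/N$.

Otherwise, the polytope in Step 2 contains $\mathbf z$. At a vertex, at most $2K$ coordinates lie strictly inside their intervals. If there were more, a null vector of the real channel matrix supported on them would allow a move in both directions.

Rounding one such coordinate adds variance at most $\Delta^2$. Given any $\mathbf s$ that passes Step 1, we obtain
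$$\mathbb E\|\mathbf H\mathbf x-\mathbf s\|^2\le2K\Delta^2\xi^2. \tag{12}$$
An error at user $k$ requires $|y_k-s_k|\ge d$. Markov's inequality bounds the average probability of this event by $(\sigma^2+2\Delta^2\xi^2)/d^2$. Substituting (6) gives (7). ∎

## Appendix C: Proof of Theorem 1

### A. Achievability

Apply Theorem 3 with $\lambda=\Gamma^{-2}$ and $\xi^2=\Gamma^2/\gamma$. Let $M$ be the largest power of $4$ not exceeding $\min\{\gamma/\sigma^2,L\gamma^2\}/\ln^2N$. If this quantity is below $4$, then (3) holds with $R=0$. Otherwise, since $\Delta^2\le2/L$, the bound (7) is $O(1/\ln N)$ on the event in Assumption 1(ii). The rate $R=\log M$ satisfies (3).

### B. Converse

By passing to subsequences, we may assume that the same term attains the minimum in (4) for every $N$. If it is $LK\gamma^2=LN^2/K$, apply Theorem 2(i) with $\rho=1$ and $Q^2\le2L$.

Otherwise $2^R\ge\gamma\ln^4N/\sigma^2$, and no complexity assumption is needed. Fix $\mathbf H$ with $\|\mathbf H\|\le\Gamma$ and a set $\mathcal S$ of $\ell=\lceil K/\ln N\rceil$ users. Condition on the randomness of the scheme and on the messages and noise outside $\mathcal S$. Each input is then a function of $m_{\mathcal S}$ and the earlier outputs in $\mathcal S$.

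Let $\varphi$ be the density of $\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_\ell)$. Summing over the disjoint decoding regions gives
$$\mathbb P(\hat m_{\mathcal S}=m_{\mathcal S})\le2^{-\ell TR}\Big(\int\sup_{\|\mathbf u\|^2\le\Gamma^2N}\varphi(\mathbf y-\mathbf u)\,d\mathbf y\Big)^T.$$
For $0<a<1$, we have $\|\mathbf y-\mathbf u\|^2\ge a\|\mathbf y\|^2-\frac a{1-a}\|\mathbf u\|^2$. Choose $a$ so that $a/(1-a)=\ell\sigma^2/(\Gamma^2N)$. The integral is then at most
$$e^\ell\Big(1+\frac{\Gamma^2N}{\ell\sigma^2}\Big)^\ell\le\Big(\frac{2e\Gamma^2\gamma\ln N}{\sigma^2}\Big)^\ell.$$
A union bound over $\mathcal S$ shows that at least $\ell$ users succeed with probability at most $(2e^2\Gamma^2/\ln^2N)^{\ell T}$, which tends to zero. Hence $P_e\to1$. ∎

## Appendix D: Proof of Theorem 4

### A. Proof of Part (i)

Let $M$ be the largest power of $4$ not exceeding $\gamma/(\sigma^2\ln^2N)$. As before, we may assume $M\ge4$.

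Apply the precoder of Section IV-C to the first $\lfloor N/2\rfloor$ antennas, with $\lambda$ of order $1$ and $\xi^2$ of order $1/\gamma$. Then $P$ has order $\gamma/\ln N$, so $d/\sigma\to\infty$. Let $\mathbf r$ be $\mathbf s$ minus the contribution of these antennas. By (12) and $\gamma\to\infty$, the expected fraction of users with $|r_k|>1/2$ tends to zero.

The other $m=\lceil N/2\rceil$ antennas use only the four corner points $(\pm1\pm j)/\sqrt2$. For such a vector $\mathbf x$, let $\zeta_k(\mathbf x)$ be $\sqrt{N/m}$ times its contribution at user $k$. This variable is $\mathcal{CN}(0,1)$, and different users give independent processes. Put $t_k=\sqrt{N/m}\,r_k$, and condition on $\mathbf r$.

Let $p_0=e^{-4}\sigma^2$ and $\theta=K\ln(2/p_0)/m$. Our assumptions give $\theta\to0$. Start with the set $\mathcal A_0$ of all $4^m$ vectors. For $k=1,\dots,K$, let $F_k$ be the fraction of $\mathbf x\in\mathcal A_{k-1}$ satisfying
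$$|\zeta_k(\mathbf x)-t_k|\le\sigma. \tag{13}$$
If $|t_k|\le1$ and $F_k\ge p_0/2$, let $\mathcal A_k$ consist of those vectors. Otherwise, *skip* user $k$ and set $\mathcal A_k=\mathcal A_{k-1}$. In all cases $|\mathcal A_k|\ge4^me^{-\theta m}$.

We claim that a user with $|t_k|\le1$ is skipped with probability $o(1)$. Condition on $\mathcal A_{k-1}$, which is independent of $\zeta_k$. Every $\mathbf x$ satisfies (13) with the same probability $p\ge p_0$, so $\mathbb EF_k=p$.

Put $\eta=4\sqrt\theta$, and consider a pair with $|\mathbf x^{\mathsf H}\mathbf x'|/m\le\eta$. On the region $|\zeta|,|\zeta'|\le2$, the joint density of $(\zeta_k(\mathbf x),\zeta_k(\mathbf x'))$ is at most
$$\frac1{1-\eta^2}\exp\Big(\frac{8\eta}{1-\eta^2}\Big)=1+o(1)$$
times the product of its marginals. Such a pair satisfies (13) with probability at most $(1+o(1))p^2$.

By Hoeffding's inequality, the remaining pairs form a fraction of $\mathcal A_{k-1}^2$ that is at most
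$$4e^{\theta m-\eta^2m/4}=4(p_0/2)^{3K}=o(p).$$
Each of them satisfies (13) with probability at most $p$. Thus $\mathbb EF_k^2\le(1+o(1))p^2$, and Chebyshev's inequality proves the claim.

Any $\mathbf x\in\mathcal A_K$ satisfies (13) for all users who were not skipped. Hence a vector maximizing the number of users satisfying (13) misses only an expected fraction $o(1)$ of them. For the others, $|y_k-s_k|\le\sigma+|w_k|$. Since $d/\sigma\to\infty$, the SEP tends to zero.

### B. Proof of Part (ii)

The upper bound follows from the input entropy $N\log L$ and the Gaussian bound $K\log(1+\Gamma^2\gamma/\sigma^2)$.

For the lower bound we use Marton's coding theorem in its successive form [23], [24, Ch. 8]. For any joint law of $(U_1,\dots,U_K,\mathbf x)$, the sum capacity is at least
$$\sum_k\big[I(U_k;y_k)-I(U_k;U_1,\dots,U_{k-1})\big].$$
Take $\mathbf x$ uniform and $\mathbf U=\mathbf H\mathbf x+\mathbf w'$, where $\mathbf w'$ is an independent copy of the noise. The sum equals $h(\mathbf U)-\sum_kh(U_k|y_k)$, which is at least $h(\mathbf U)-K\log(2\pi e\sigma^2)$.

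If $f$ is the density of $\mathbf U$, Jensen's inequality gives $h(\mathbf U)\ge-\log\int f^2$. The sum capacity is therefore at least $-\log W-K\log e$, where
$$W=\mathbb E_{\mathbf x,\mathbf x'}\exp\Big(-\frac{\|\mathbf H(\mathbf x-\mathbf x')\|^2}{2\sigma^2}\Big)$$
and $\mathbf x'$ is an independent copy of $\mathbf x$.

Put $D=\|\mathbf x-\mathbf x'\|/\sqrt N\le2$. Averaging over $\mathbf H$ gives $\mathbb EW=\mathbb E(1+D^2/2\sigma^2)^{-K}$. Lemma 3, applied to the grid of spacing $2\Delta$, gives $\mathbb P(D\le t)\le(40t^2)^N$ for $t\ge\Delta$. Splitting the range of $D$ at the points $t=2^i\Delta<2$, we obtain
$$\mathbb EW\le(40\Delta^2)^N+\sum_t(160t^2)^N\Big(\frac{2\sigma^2}{t^2}\Big)^K\le2^{O(N)}\max\{L^{-N},\sigma^{2K}\}.$$
The sum is geometric because $N>K$. By Markov's inequality, with probability at least $1-2^{-N}$,
$$-\log W\ge\min\{N\log L,\ K\log(1/\sigma^2)\}-O(N).$$
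Dividing by $K$ completes the proof. ∎
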